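# Minimal Separators below the Golden Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph on $n$ vertices is known to have at most $\varphi^n$ minimal separators, up to a polynomial factor, where $\varphi=1.61803\ldots$ is the golden ratio. This bound dates from 2008. We show that $\varphi$ is not the true growth rate, by proving that every graph has $O(1.6178^n)$ minimal separators. The proof reduces the problem to one of bounded degree, and then grows each side of a separator at random while keeping track of a potential. As a consequence, all minimal separators of a graph can be listed in time $O(1.6178^n)$.

## 1 Introduction

This paper concerns the largest number of minimal separators that a graph can have. We prove a new upper bound, and derive from it a new bound on the time needed to list them.

All graphs are finite, simple and undirected, and $n$ denotes the number of vertices. A vertex set $S$ of a graph $G$ is a *minimal separator* if there are vertices $a,b\notin S$ such that $S$ separates $a$ from $b$ and no proper subset of $S$ does. Treewidth and minimum fill-in can be computed in time polynomial in $n$ and the number of minimal separators [2, 3]. The same holds for a large class of induced subgraph problems [7].

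Fomin, Kratsch, Todinca and Villanger [6] proved that every graph has $O(1.7087^n)$ minimal separators, and gave examples with $\Omega(3^{n/3})$. In 2008, Fomin and Villanger [8] lowered the base of the upper bound to
$$\varphi=\frac{1+\sqrt5}{2}=1.618033\ldots$$
by counting connected sets of given size with a given number of neighbors. Gaspers and Mackenzie [9] obtained the same base from a short branching argument, and constructed graphs with $\Omega(1.4457^n)$ minimal separators. To our knowledge the base $\varphi$ has not been improved since, and it has remained open whether it is best possible. We show that it is not.

**Theorem 1.** *Every graph on $n$ vertices has at most $n^2\cdot 1.61779^n$ minimal separators.*

The numerical gain is small, and the theorem does not determine the true growth rate. It does require information that the proofs in [8, 9] do not use. Those proofs enumerate one side of the separator, and use only the size of the other side. We compare the degrees inside the two sides, and show that the enumeration cannot be tight for both at once.

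Several of our tools are standard. Counting connected sets by their probabilities in percolation is a classical device, see Kesten [10]. Our reduction rules are analyzed by the measure and conquer method [5]. We combine overlapping local estimates through a sequential form of Finner's inequality [4], which we prove directly. The proof of Theorem 1 is self-contained, and its numerical part can be checked with a pocket calculator.

Minimal separators can be generated in polynomial time per separator [1], so Theorem 1 has the following consequence.

**Theorem 2.** *All minimal separators of a graph on $n$ vertices can be listed in time $O(1.6178^n)$.*

Section 2 introduces the objects that we count and explains where the golden ratio comes from. Theorem 1 is proved in Section 3 and Theorem 2 in Section 4. Section 5 discusses what remains open.

## 2 Splits and the Golden Ratio

### 2.1 Splits

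For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ that have a neighbor in $A$. Fix two distinct non-adjacent vertices $a$ and $b$.

**Definition 1 (Split).** A *split* for $a,b$ is a partition $(A,B,S,R)$ of $V(G)$ such that $A$ and $B$ are the vertex sets of two components of $G-S$, with $a\in A$, $b\in B$ and $N(A)=N(B)=S$. The sets $S$ and $R$ may be empty.

No edge joins two different sets among $A$, $B$ and $R$. A split is determined by $A$, since $S=N(A)$ and $B$ is the component of $G-S$ containing $b$. Likewise it is determined by $B$.

**Proposition 1.** *Every minimal separator is the set $S$ of a split for some pair $a,b$.*

*Proof.* Let $S$ be minimal among the sets separating $a$ from $b$, and let $A$ and $B$ be the components of $G-S$ containing $a$ and $b$. Both $N(A)$ and $N(B)$ are subsets of $S$ that separate $a$ from $b$. So both equal $S$. $\square$

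### 2.2 The Bound $\varphi^n$

Throughout the paper we write
$$q=1/\varphi=0.618033\ldots,\qquad\text{so that}\qquad q^2+q=1 .$$
We recall the known bound in the form that we will refine. Declare $a$ *open*, and independently declare every other vertex open with probability $q^2$ and *closed* with probability $q$.

For a split $(A,B,S,R)$, the component of $a$ in the subgraph of open vertices equals $A$ with probability at least $q^{2|A|+|S|}$. These events are disjoint. Together with the same experiment for $b$, this gives
$$\sum_{\text{splits}} q^{2|A|+|S|}\le 1,\qquad \sum_{\text{splits}} q^{2|B|+|S|}\le 1 .$$
The two terms belonging to one split have geometric mean $q^{n-|R|}\ge q^n$. Hence there are at most $\varphi^n$ splits.

The idea of our improvement is as follows. Consider a vertex of $A$ with $j$ neighbors in $A$. In the experiment for $a$, it has $j$ open neighbors. In the experiment for $b$, it has $j$ neighbors that are never reached. We give it a score $w_j$ in the first experiment and $1/w_j$ in the second, and treat $B$ symmetrically. The scores cancel in the geometric mean. We will see that they can nevertheless be chosen to have expectation less than 1 in both experiments.

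## 3 Proof of the Main Theorem

We keep $G$, $a$ and $b$ fixed and bound the number of splits. In Section 3.1 we assign a measure to partially specified splits, and give two reduction rules that remove large degrees. In Section 3.2 we choose the scores and estimate them for a single vertex. In Section 3.3 we combine these estimates in a potential, which controls the random growth of one side of a split. Section 3.4 completes the proof.

We use the constants
$$c=1.61779,\qquad f=1.418,\qquad \kappa=0.9986 .$$
Since $f/c<0.877$, $\;0.877^7<0.4$ and $0.877^9<0.307$, we have
$$1+(f/c)^7<f,\qquad 1+2(f/c)^9<c. \tag{1}$$
We also have
$$\varphi\,\kappa^{1/9}\le\varphi\left(1-\frac{0.0014}{9}\right)<c,\qquad \sqrt2\,\kappa^{-2/3}<\frac{\sqrt2}{\kappa}<f. \tag{2}$$

### 3.1 Reducible States

**Definition 2 (State).** A *state* is a triple $\sigma=(A_0,B_0,D)$ of disjoint vertex sets with $a\in A_0$ and $b\in B_0$. A split $(A,B,S,R)$ *extends* $\sigma$ if $A_0\subseteq A$, $B_0\subseteq B$ and $D\subseteq S\cup R$.

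The vertices outside $A_0\cup B_0\cup D$ are *undecided*. We single out three sets of undecided vertices:

- $X$ consists of those with a neighbor in $A_0$ and none in $B_0$;
- $Y$ consists of those with a neighbor in $B_0$ and none in $A_0$;
- $U$ consists of those with no neighbor in $A_0\cup B_0$.

Every split extending $\sigma$ satisfies
$$A\subseteq A_0\cup X\cup U,\qquad X\subseteq A\cup S, \tag{3}$$
and the symmetric statements for $B$ and $Y$.

**Definition 3 (Measure).** The *measure* of $\sigma$ is $\mu(\sigma)=c^{|U|}f^{|X|+|Y|}$.

Our aim is to show that at most $\mu(\sigma)$ splits extend $\sigma$. Each of the following rules replaces a state by several states, called its *children*.

**(R1)** Suppose $v\in X$ has at least seven neighbors in $U$. Form two children, by adding $v$ to $A_0$ or to $D$. The rule also applies to $v\in Y$, with $B_0$ in place of $A_0$.

**(R2)** Suppose $v\in U$ has at least nine neighbors in $U$. Form three children, by adding $v$ to $A_0$, to $B_0$ or to $D$.

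**Lemma 1 (Reduction Lemma).** *Suppose a rule is applied to $\sigma$. Then every split extending $\sigma$ extends one of the children, and the measures of the children sum to at most $\mu(\sigma)$.*

*Proof.* The first statement is clear for (R2), and follows from (3) for (R1).

Adding $v$ to $D$ removes the factor that $v$ contributes to the measure and changes nothing else. Adding $v$ to $A_0$ also removes this factor. In addition, the neighbors of $v$ in $U$ move to $X$, and its neighbors in $Y$ cease to contribute. Adding $v$ to $B_0$ is symmetric. As $1<f<c$, the measures of the children sum to at most
$$\frac{1+(f/c)^7}{f}\,\mu(\sigma)\quad\text{for (R1)},\qquad \frac{1+2(f/c)^9}{c}\,\mu(\sigma)\quad\text{for (R2)}.$$
The lemma follows from (1). $\square$

**Definition 4 (Irreducible).** A state is *irreducible* if neither rule applies to it.

### 3.2 The Score of a Vertex

For each $d\in\{0,\dots,8\}$ we fix weights $w_0,\dots,w_d$. They depend on $d$, which we omit from the notation.

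| | $w_0$ | $w_1$ | $w_2$ | $w_3$ | $w_4$ |
|---|---|---|---|---|---|
| $d\le4$ | 2 | 1.2 | 1.1 | 1.04 | 1.01 |
| $d\ge5$ | 2 | 0.86 | 0.922 | 0.963 | 0.988 |

For $d\ge5$ we further set $w_j=1$ for $5\le j<d$, and $w_d=1.002$. All weights are positive and at most 2.

**Definition 5 (Score).** Let $v$ be a vertex and $\Gamma$ a set of $d\le8$ other vertices. Let each of these $d+1$ vertices be open with probability $q^2$ and closed otherwise, independently. For $T\subseteq\Gamma$, the *score* $M_v(T)$ is the random variable
$$M_v(T)=\begin{cases}
1/w_{d-|T|} & \text{if $T$ has no open vertex},\\
1 & \text{if $T$ has an open vertex and $v$ is closed},\\
w_j & \text{if $T$ has an open vertex, $v$ is open, and $\Gamma$ has exactly $j$ open vertices}.
\end{cases}$$

**Lemma 2 (Score Lemma).** *For every fixed $T\subseteq\Gamma$ we have $\mathbb E\,M_v(T)\le\kappa$.*

*Proof.* Put $i=d-|T|$. The first case of Definition 5 has probability $q^{d-i}$. Exactly $\binom dj-\binom ij$ of the $j$-element subsets of $\Gamma$ meet $T$. For each of them, the probability that it is the set of open vertices of $\Gamma$ and that $v$ is open equals $q^{2(j+1)}q^{d-j}$. Hence $1-\mathbb E\,M_v(T)$ equals
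$$\delta(d,i)=q^{d-i}\left(1-\frac1{w_i}\right)+\sum_{j=1}^d\left(\binom dj-\binom ij\right)q^{d+j+2}\,(1-w_j). \tag{4}$$
We must show that $\delta(d,i)\ge0.0014$ for $0\le i\le d\le8$.

**Claim 1.** *The inequality holds for $d\le4$.*

For $d=4$, the two parts of (4) are bounded as follows.

| $i$ | $\binom4j-\binom ij$ for $j=1,\dots,4$ | first term at least | sum at least |
|---|---|---|---|
| 0 | 4, 6, 4, 1 | $0.0729$ | $-0.0426$ |
| 1 | 3, 6, 4, 1 | $0.0393$ | $-0.0357$ |
| 2 | 2, 5, 4, 1 | $0.0347$ | $-0.0267$ |
| 3 | 1, 3, 3, 1 | $0.0237$ | $-0.0150$ |
| 4 | 0, 0, 0, 0 | $0.0099$ | $0$ |

So $\delta(4,i)\ge0.0036$. Now let $i\le d<4$ and divide (4) by $q^d$. The first term then does not depend on $d$. The sum is nonincreasing in $d$, because every factor $1-w_j$ is negative. Therefore $\delta(d,i)\ge q^{d-4}\delta(4,i)\ge0.0036$. $\triangle$

For $d\ge5$ we have $\delta(d,d)=1-1/1.002>0.0019$, so it remains to treat $i<d$. For $0\le i\le d$, let $F(d,i)$ be the right side of (4) with $w_d$ replaced by 1. Then $F(d,d)=0$, and
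$$\delta(d,i)=F(d,i)-0.002\,q^{2d+2}>F(d,i)-0.00001\qquad\text{for } i<d. \tag{5}$$

**Claim 2.** *The inequality holds for $d=5$.*

We have $F(5,0)\ge q^5/2>0.04$. For $1\le i\le4$, the two parts of $F(5,i)$ are bounded as follows.

| $i$ | $\binom5j-\binom ij$ for $j=1,\dots,4$ | first term at least | sum at least |
|---|---|---|---|
| 1 | 4, 10, 10, 5 | $-0.02376$ | $0.02549$ |
| 2 | 3, 9, 10, 5 | $-0.01998$ | $0.02148$ |
| 3 | 2, 7, 9, 5 | $-0.01468$ | $0.01615$ |
| 4 | 1, 4, 6, 4 | $-0.00751$ | $0.00913$ |

Thus $F(5,i)\ge0.00147$ for all $i<5$, and (5) gives the claim. $\triangle$

**Claim 3.** *The inequality holds for $d=6,7,8$.*

Let $5\le d\le7$ and $0\le i\le d$. By Pascal's rule,
$$F(d+1,i)=q\,F(d,i)+\sum_{j=1}^4\binom d{j-1}q^{d+j+3}(1-w_j).$$
All four terms of the sum are positive. The first two contribute at least
$$q^{11}(0.14+5\cdot0.078\,q)>0.0019 .$$
Starting from $F(5,i)\ge0$, and using $F(d,d)=0$, induction gives $F(d,i)>0.0019$ for $6\le d\le8$ and $i<d$. Now apply (5). $\triangle$

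The three claims cover all cases. $\square$

### 3.3 Growing One Side of a Split

In this section $\sigma$ is a fixed irreducible state. For $v\in U$, let $\Gamma(v)$ be the set of neighbors of $v$ in $U$. Since (R2) does not apply, $|\Gamma(v)|\le8$.

A vertex of $U$ is *interior* if it has no neighbor in $X\cup Y$. Let $I$ be the set of interior vertices. Since (R1) does not apply,
$$|I|\ge|U|-6(|X|+|Y|). \tag{6}$$

**Definition 6 (Growth from $X$).** Independently, let each vertex of $X$ be open with probability $1/2$, and each vertex of $U$ with probability $q^2$. The other vertices of $X\cup U$ are closed. Initially the vertices of $X$ are *reached*, and no vertex is *examined*.

In each step we take the first vertex, in a fixed order, that is reached but not examined. We examine it by revealing whether it is open. If it is, all its neighbors in $U$ become reached. The process stops when every reached vertex has been examined.

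The *history* at a given moment consists of the examined vertices and their outcomes. Conditional on the history, the unexamined vertices are still independent and have their original probabilities.

For $v\in I$ we use the scores $M_v(T)$ with $\Gamma=\Gamma(v)$. Let $T_v$ denote the set of vertices of $\Gamma(v)$ examined so far. Since $v$ has no neighbor in $X$,
$$v\text{ is reached if and only if }T_v\text{ contains an open vertex}. \tag{7}$$

The *final score* $m_v$ is the value of $M_v(T_v)$ when the process stops. It is determined by the final history. This is clear if $T_v$ has no open vertex. Otherwise $v$ has been examined, and if $v$ is open then all of $\Gamma(v)$ has been examined too.

Lemma 2 does not apply to $m_v$ directly, since $T_v$ is random. Moreover, the final scores of distant vertices may be dependent. The following potential deals with both difficulties.

**Definition 7 (Potential).** At any moment of the process, let
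$$P_v=\max_{T_v\subseteq T\subseteq\Gamma(v)}\mathbb E\,[\,M_v(T)\mid\text{history}\,]\qquad\text{for } v\in I.$$
The *potential* is $\mathcal P=\prod_{v\in I}P_v^{1/9}$.

**Lemma 3 (Growth Lemma).** *The final scores satisfy*
$$\mathbb E\prod_{v\in I}m_v^{1/9}\le\kappa^{|I|/9}.$$

*Proof.* Initially $\mathcal P\le\kappa^{|I|/9}$, by Lemma 2. When the process stops, choosing $T=T_v$ shows that $P_v\ge m_v$. The process has at most $n$ steps, so it suffices to show that no step increases $\mathcal P$ in expectation.

Fix a history, and let $u$ be the vertex examined next. All expectations below are conditional on this history, and primes denote values after the step.

**Claim.** *Let $v\in I$. If $u\notin\Gamma(v)\cup\{v\}$, then $P_v'=P_v$. In all cases $\mathbb E\,P_v'\le P_v$.*

The first statement holds because $T_v$ is unchanged, and the scores $M_v(T)$ depend only on the vertices of $\Gamma(v)\cup\{v\}$. So let $u\in\Gamma(v)\cup\{v\}$.

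Suppose first that $T_v$ contains an open vertex. Given the history, $M_v(T)$ is then the same random variable for all $T\supseteq T_v$. Both $P_v$ and $P_v'$ are conditional expectations of this variable, so $\mathbb E\,P_v'=P_v$.

Suppose next that $T_v$ contains no open vertex. By (7), $v$ is not reached, so $u\in\Gamma(v)$. After the step, the maximum in Definition 7 ranges over the sets containing $T_v\cup\{u\}$. Let $T^*$ attain it when $u$ is closed. When $u$ is open, all these sets give the same score, so $T^*$ attains the maximum in that case as well. Hence $\mathbb E\,P_v'=\mathbb E\,M_v(T^*)\le P_v$. $\triangle$

If $u\in X$, no factor of $\mathcal P$ changes. If $u\in U$, then $P_v$ can change only for $v\in\Gamma(u)\cup\{u\}$, a set of at most nine vertices. List the ratios $P_v'/P_v$ for the interior vertices in this set as $r_1,\dots,r_9$, padding the list with ones. The Claim and the inequality of arithmetic and geometric means give
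$$\frac{\mathbb E\,\mathcal P'}{\mathcal P}=\mathbb E\,(r_1\cdots r_9)^{1/9}\le\frac19\sum_{k=1}^9\mathbb E\,r_k\le1 .\qquad\square$$

We now apply Lemma 3 on both sides.

**Lemma 4 (Counting Lemma).** *At most $\mu(\sigma)$ splits extend the irreducible state $\sigma$.*

*Proof.* Let $s=(A,B,S,R)$ extend $\sigma$. In the growth from $X$, let $E_s$ be the event that all vertices of $A\cap(X\cup U)$ are open and all vertices of $S\cap(X\cup U)$ are closed. Since $X\subseteq A\cup S$,
$$\Pr(E_s)=2^{-|X|}\,q^{2|A\cap U|+|S\cap U|}. \tag{8}$$

**Claim.** *If $E_s$ occurs, the final set of reached vertices is $(A\cup S)\cap(X\cup U)$.*

This set contains $X$. Its open vertices lie in $A$, so it also contains their neighbors in $U$. Thus no vertex outside it is reached.

Conversely, let $v\in(A\cup S)\cap U$. There is a path from $a$ to $v$ whose vertices, except possibly $v$, lie in $A$. Let $x$ be its last vertex in $A_0\cup X$. By (3), all later vertices lie in $U$. Since $U$ has no neighbor in $A_0$, we have $x\in X$. The vertices of the path from $x$ onwards are open, except possibly $v$. Hence $v$ is reached. $\triangle$

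So on $E_s$, the set $A$ consists of $A_0$ and the open reached vertices. As $A$ determines $s$, the events $E_s$ are pairwise disjoint.

By the Claim and (7), each final score $m_v$ takes a constant value $m_v(s)$ on $E_s$. Define the growth from $Y$, the event $\widetilde E_s$ and the values $\widetilde m_v(s)$ symmetrically. The set $I$ and the weights used at each vertex are the same for both processes. Since no edge joins two different sets among $A$, $B$ and $R$, we obtain the following values for $v\in I$.

| position of $v$ | $m_v(s)$ | $\widetilde m_v(s)$ |
|---|---|---|
| in $A$, with $j$ vertices of $\Gamma(v)$ in $A$ | $w_j$ | $1/w_j$ |
| in $B$, with $j$ vertices of $\Gamma(v)$ in $B$ | $1/w_j$ | $w_j$ |
| in $S$ | $1$ | $1$ |
| in $R$ | at least $1/2$ | at least $1/2$ |

For instance, a vertex $v\in B$ is not reached from $X$, and its final set $T_v$ is $\Gamma(v)\cap S$. So $|\Gamma(v)|-|T_v|=j$. A vertex of $R$ is reached in neither process, so each of its scores is the reciprocal of a weight.

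Put
$$\alpha(s)=\Pr(E_s)\prod_{v\in I}m_v(s)^{1/9},\qquad \beta(s)=\Pr(\widetilde E_s)\prod_{v\in I}\widetilde m_v(s)^{1/9}.$$
By disjointness and Lemma 3, both $\sum_s\alpha(s)$ and $\sum_s\beta(s)$ are at most $\kappa^{|I|/9}$. Therefore
$$\sum_s\sqrt{\alpha(s)\beta(s)}\le\kappa^{|I|/9}. \tag{9}$$

On the other hand, (8), its counterpart for $\widetilde E_s$, and the table give
$$\sqrt{\alpha(s)\beta(s)}\ \ge\ 2^{-(|X|+|Y|)/2}\,q^{|U|-|R\cap U|}\,2^{-|R\cap U|/9}\ \ge\ 2^{-(|X|+|Y|)/2}\,q^{|U|},$$
where the last step uses $2^{1/9}<\varphi$. By (9) and (6), the number of splits extending $\sigma$ is therefore at most
$$\varphi^{|U|}\,2^{(|X|+|Y|)/2}\,\kappa^{|I|/9}\ \le\ \left(\varphi\,\kappa^{1/9}\right)^{|U|}\left(\sqrt2\,\kappa^{-2/3}\right)^{|X|+|Y|}.$$
By (2), this is at most $\mu(\sigma)$. $\square$

### 3.4 Completing the Proof

We restate the main result and deduce it from Lemmas 1 and 4.

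**Theorem 1.** *Every graph on $n$ vertices has at most $n^2\cdot1.61779^n$ minimal separators.*

*Proof.* Fix $a$ and $b$. We show by induction on the number of undecided vertices that at most $\mu(\sigma)$ splits extend any state $\sigma$.

If $\sigma$ is irreducible, this is Lemma 4. That includes every state without undecided vertices. Otherwise apply (R1) or (R2). Each child has one undecided vertex fewer, so the bound follows from the induction hypothesis and Lemma 1.

Every split for $a,b$ extends the state $(\{a\},\{b\},\emptyset)$, whose measure is at most $c^n$. There are fewer than $n^2$ pairs $a,b$, and Proposition 1 finishes the proof. $\square$

## 4 Listing Minimal Separators

Berry, Bordat and Cogis [1] gave an algorithm that lists all minimal separators of a connected graph in $O(n^3)$ time per separator. Theorem 1 bounds its total running time.

**Theorem 2.** *All minimal separators of a graph on $n$ vertices can be listed in time $O(1.6178^n)$.*

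*Proof.* The empty set is a minimal separator exactly when the graph is disconnected. The nonempty minimal separators are those of its components. Run the algorithm of [1] on each component. By Theorem 1 this takes time $O(n^5\cdot1.61779^n)$, which is $O(1.6178^n)$. $\square$

## 5 Conclusions

We have shown that the maximum number of minimal separators is exponentially smaller than $\varphi^n$. Its exact growth rate remains open, and our bound is still far from the base $1.4457$ of the construction in [9].

Two features of the proof limit the constant. The margin in Lemma 2 is smallest at degree 5, where the weights change from rewarding vertices with few neighbors on their own side to penalizing them. Lemma 3 then divides this margin by nine, because one vertex can affect nine scores. Scores defined on larger neighborhoods, or a finer treatment of their overlaps, may give a better base. It would also be interesting to know whether scores of this kind improve the upper bounds on the number of potential maximal cliques, which likewise rest on counting connected sets [8].

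## References

[1] A. Berry, J.-P. Bordat and O. Cogis. Generating all the minimal separators of a graph. *International Journal of Foundations of Computer Science* 11 (2000), 397–403.

[2] V. Bouchitté and I. Todinca. Treewidth and minimum fill-in: grouping the minimal separators. *SIAM Journal on Computing* 31 (2001), 212–232.

[3] V. Bouchitté and I. Todinca. Listing all potential maximal cliques of a graph. *Theoretical Computer Science* 276 (2002), 17–32.

[4] H. Finner. A generalization of Hölder's inequality and some probability inequalities. *Annals of Probability* 20 (1992), 1893–1901.

[5] F. V. Fomin, F. Grandoni and D. Kratsch. A measure & conquer approach for the analysis of exact algorithms. *Journal of the ACM* 56 (2009), Article 25.

[6] F. V. Fomin, D. Kratsch, I. Todinca and Y. Villanger. Exact algorithms for treewidth and minimum fill-in. *SIAM Journal on Computing* 38 (2008), 1058–1079.

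[7] F. V. Fomin, I. Todinca and Y. Villanger. Large induced subgraphs via triangulations and CMSO. *SIAM Journal on Computing* 44 (2015), 54–87.

[8] F. V. Fomin and Y. Villanger. Treewidth computation and extremal combinatorics. *Combinatorica* 32 (2012), 289–308. Preliminary version in ICALP 2008.

[9] S. Gaspers and S. Mackenzie. On the number of minimal separators in graphs. *Journal of Graph Theory* 87 (2018), 653–659.

[10] H. Kesten. *Percolation Theory for Mathematicians.* Birkhäuser, Boston, 1982.
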